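\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsthm,esint}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\DD}{\mathbb D}
\newcommand{\TT}{\mathbb T}
\newcommand{\e}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\step}[1]{\medbreak\noindent{\bf STEP #1}\ }

\title[Harmonic characterization of the spheres without flatness]{Harmonic characterization of the spheres without flatness:\\ stability inequalities and the limits of one-point conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $D\subset\R^n$ be a bounded open set containing the origin, with $|\partial D|<\infty$, and let $B$ be the largest ball in $D$ centered at the origin. Cupini and Lanconelli bounded the Kuran gap of $\partial D$ from below by $(|\partial D|-|\partial B|)/|\partial D|$ when $D$ is Lyapunov-Dini at a point $z\in\partial D\cap\partial B$. With Buffoni, they weakened this hypothesis to a flatness condition. We remove flatness and add a nonnegative remainder: two density bounds near $z$, satisfied by every Lipschitz domain, are enough. For the surface Gauss gap we obtain an inequality with optimal constant, assuming essentially only that the density of $\partial D$ is finite at each point near $z$. This makes the rigidity theorem of Lewis and Vogel local and pointwise. Finally, in every dimension we construct non-spherical pseudospheres whose density at the unique touching point is arbitrarily close to $1$. Hence finite density at $z$ alone does not suffice.
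\end{abstract}
\maketitle

\subsection*{Basic notation}
Throughout, $n\ge2$ and $D\subset\R^n$ is a bounded open set with $0\in D$ and $|\partial D|<\infty$. Here $|\cdot|$ is Lebesgue measure for solid sets and the Hausdorff measure $H^{n-1}$ for boundaries.

\medbreak
$\sigma:=H^{n-1}\llcorner\partial D$

$\omega_k:=$ volume of the unit ball of $\R^k$, \quad $\sigma_n:=n\omega_n$

$\Gamma:=$ fundamental solution, $-\Delta\Gamma=\delta_0$

$B:=$ largest open ball centered at $0$ and contained in $D$

$B^*:=$ smallest open ball centered at $0$ and containing $D$

\medbreak\noindent
The points of $\partial D\cap\partial B$ are the {\em touching points}. We set
\[
\Theta(x,r):=\frac{\sigma(B(x,r))}{\omega_{n-1}r^{n-1}},\qquad
\theta(x):=\liminf_{r\to0}\frac1r\int_0^r\Theta(x,s)\,ds .
\]
The lower and upper limits of $\Theta(x,r)$ as $r\to0$ are $\Theta_*(x)$ and $\Theta^*(x)$, and $\Theta(x)$ is their common value when they agree. Clearly $\Theta_*\le\theta\le\Theta^*$. Recall that $\Theta^*\le1$ holds $H^{n-1}$-a.e.\ \cite[\S2.9]{AFP}.

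\section{Introduction and main results}

\subsection{Earlier results}
The {\em surface Gauss gap} $\mathcal G(\partial D)$ is the least $\gamma\in[0,\infty]$ such that
\[
\Big|u(0)-\fint u\,d\sigma\Big|\le\gamma\fint|u|\,d\sigma
\]
for all $u\in C(\overline D)$ harmonic in $D$. When it vanishes, $\partial D$ is called a {\em harmonic pseudosphere}. Pseudospheres that are not spheres were found by Keldysch and Lavrentieff \cite{KL} in the plane and by Lewis and Vogel \cite{LV1} in all dimensions. Two kinds of hypotheses are known to exclude them.

The first kind is global. Lewis and Vogel \cite{LV2} proved that a pseudosphere is a sphere if $D$ is Dirichlet regular and
\begin{equation}\label{EG}
\sup\{\Theta(x,r):x\in\partial D,\ 0<r<1\}<\infty .
\end{equation}
Under the same assumptions, and for small $\mathcal G(\partial D)$, Preiss and Toro \cite[Lemma 3.3]{PT} showed that $|\partial B|/|\partial D|$ and $|\partial B^*|/|\partial D|$ differ from $1$ by $O(\mathcal G(\partial D))$.

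The second kind concerns one touching point. It rests on the functions of Kuran \cite{Ku},
\[
k_\alpha:=1+h_\alpha,\qquad h_\alpha(x):=|\alpha|^{n-2}\frac{|x|^2-|\alpha|^2}{|x-\alpha|^n},
\]
which are harmonic for $x\ne\alpha$ and vanish at $0$. As in \cite{BCL}, the {\em Kuran gap} is
\[
\mathcal K(\partial D):=\sup_{\alpha\notin\overline D}\Big|\fint k_\alpha\,d\sigma\Big| .
\]
It is zero for pseudospheres. Cupini and Lanconelli \cite{CL} proved that
\begin{equation}\label{CL}
\mathcal K(\partial D)\ge\frac{|\partial D|-|\partial B|}{|\partial D|}
\end{equation}
if, near a touching point $z$, the set $D$ is $C^1$ with normal Dini-continuous at $z$. Their estimate holds for the smaller radial quantity $L(z):=\liminf_{t\searrow1}|\fint k_{tz}\,d\sigma|$.

Buffoni, Cupini and Lanconelli \cite{BCL} then proved \eqref{CL} with $|\partial B|$ multiplied by an index $S_z$, defined as a limit of singular integrals. They showed that $S_z\le1$ if $\partial D$ is {\em Lipschitz flat} at $z$. This means that $D$ is locally the subgraph of a differentiable Lipschitz function whose gradient is continuous, at the point below $z$, along almost every ray. To our knowledge, \eqref{CL} was not known for general Lipschitz domains.

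\subsection{The Kuran gap without flatness}
For a touching point $z$ we have $h_z\ge0$ on $\partial D\setminus\{z\}$. We define the {\em remainder}
\[
\mathcal R(z):=\int h_z\,d\sigma\in[0,\infty].
\]

\begin{theorem}\label{t:main}
Let $z$ be a touching point. Assume that there is $M>0$ such that
\begin{equation}\label{dens}
\sigma(B(y,r))\le Mr^{n-1}\qquad\text{and}\qquad|B(y,r)\setminus D|\ge r^n/M
\end{equation}
for all $y\in\partial D\cap B(z,1/M)$ and $0<r<1/M$. Then
\begin{equation}\label{main}
\mathcal K(\partial D)\ \ge\ \limsup_{\alpha\to z,\ \alpha\notin\overline D}\ \fint k_\alpha\,d\sigma\ \ge\ \frac{|\partial D|-|\partial B|+\mathcal R(z)}{|\partial D|}.
\end{equation}
\end{theorem}

In particular, \eqref{CL} holds as soon as $D$ is Lipschitz, or chord-arc, near one touching point. Neither half of \eqref{dens} can be omitted. The set $B(0,2)\setminus\partial B(0,1)$ satisfies the first half and has zero Kuran gap. The sets of Theorem \ref{t:ex} below satisfy the second half and also have zero Kuran gap.

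\medbreak
$\bullet$ {\sc The radial limit.} We call a touching point $z$ {\em exposed} if
\[
\liminf_{t\searrow1}\frac{\dist(tz,D)}{t-1}>0 .
\]
At such a point the radial limit can be computed, with no regularity assumption nearby.

\begin{theorem}\label{t:rad}
Let $z$ be an exposed touching point with $\Theta^*(z)<\infty$. Then every limit value of $\int k_{tz}\,d\sigma$ as $t\searrow1$ lies between
\[
|\partial D|-\Theta^*(z)|\partial B|+\mathcal R(z)\qquad\text{and}\qquad|\partial D|-\Theta_*(z)|\partial B|+\mathcal R(z).
\]
In particular, if $\Theta^*(z)\le1$ then $L(z)\ge(|\partial D|-|\partial B|+\mathcal R(z))/|\partial D|$, with equality if $\Theta(z)=1$.
\end{theorem}

Lyapunov-Dini and Lipschitz flat touching points are exposed and have density $1$. So at these points the inequality of \cite{CL} becomes an identity once $\mathcal R(z)$ is added. If instead $\Theta(z)>1$ and $\mathcal R(z)<\infty$, the radial limit is smaller than the right-hand side of \eqref{main}. Theorem \ref{t:main} therefore needs non-radial poles.

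\subsection{The Gauss gap under pointwise assumptions}
For the Gauss gap we need neither uniform bounds nor an exterior density. We call $z\in\partial D$ {\em essential} if no neighborhood of $z$ meets $\partial D$ in a polar set. Dirichlet regular points and points of the support of $\sigma$ are essential.

\begin{theorem}\label{t:G}
Suppose that $\gamma:=\mathcal G(\partial D)$ is finite.
\begin{itemize}
\item[(i)] If $\theta<\infty$ at each point of a neighborhood of an essential touching point, then
\begin{equation}\label{Gin}
\gamma\ge\frac{|\partial D|-|\partial B|}{|\partial B|}.
\end{equation}
\item[(ii)] At every Dirichlet regular touching point $z$ we have $|\partial D|\le(1+\gamma)\,\theta(z)\,|\partial B|$. So \eqref{Gin} also holds if $\theta(z)\le1$.
\item[(iii)] With no further assumption, $\gamma\ge(|\partial B^*|-|\partial D|)/|\partial B^*|$.
\end{itemize}
\end{theorem}

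Thus the two bounds of Preiss and Toro hold without smallness and without \eqref{EG}: the inner one under the local hypothesis in (i), the outer one always. The constant in \eqref{Gin} is optimal, since both sides equal $1$ for $D=B(0,1)\cup B(3e_1,1)$. The word ``essential'' cannot be dropped, as $B(0,2)\setminus\{e_1\}$ shows.

\subsection{When a pseudosphere is a sphere}

\begin{theorem}\label{t:rig}
Let $\partial D$ be a harmonic pseudosphere.
\begin{itemize}
\item[(i)] If $D\ne B$, every essential touching point is a limit of points where $\theta=\infty$, and $\theta(z)>1$ at every Dirichlet regular touching point $z$.
\item[(ii)] The density $\theta$ is finite everywhere if and only if $B^*\setminus D$ is polar.
\end{itemize}
\end{theorem}

This contains the theorem of \cite{LV2}. It is natural to hope for a common generalization of \cite{LV2} and \cite{CL}, namely that finite density at {\em one} regular touching point forces a pseudosphere to be a sphere. This is false in every dimension.

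\begin{theorem}\label{t:ex}
Let $n\ge2$, $\vartheta>1$ and $\e>0$. There is a domain $D$, with $\overline D$ homeomorphic to a closed ball, such that:
\begin{itemize}
\item[(i)] $\partial D$ is a harmonic pseudosphere;
\item[(ii)] there is exactly one touching point $z$, and $D$ has an exterior tangent ball at $z$;
\item[(iii)] $\Theta(z)$ exists, and both $\Theta(z)$ and $|\partial D|/|\partial B|$ differ from $\vartheta$ by less than $\e$;
\item[(iv)] the second bound in \eqref{dens} holds along all of $\partial D$.
\end{itemize}
\end{theorem}

So the threshold $1$ in Theorems \ref{t:rad}, \ref{t:G}(ii) and \ref{t:rig}(i) cannot be raised, and the factor $\theta(z)$ in Theorem \ref{t:G}(ii) is sharp.

\subsection{The surface potato problem}
The surface version of the problem of Aharonov, Schiffer and Zalcman \cite{ASZ} was solved in \cite{CL} for sets with a Lyapunov-Dini touching point. We obtain the following extension.

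\begin{theorem}\label{t:pot}
Assume that $\fint\Gamma(x-y)\,d\sigma(x)=\Gamma(y)$ for all $y\notin\overline D$. Then $D=B$, provided some touching point $z$ satisfies one of these conditions:
\begin{itemize}
\item[(a)] the hypothesis of Theorem \ref{t:main} holds at $z$;
\item[(b)] $z$ is exposed and $\Theta^*(z)\le1$;
\item[(c)] $\partial D=\partial\overline D$, and $\theta<\infty$ at each point near $z$.
\end{itemize}
\end{theorem}

Two questions are not settled here. We do not know whether the first bound in \eqref{dens} can be weakened to $\theta<\infty$ near $z$. Nor do we know the best constant in \eqref{Gin} for connected sets or for small gaps.

Section \ref{s:K} proves Theorems \ref{t:main} and \ref{t:rad}. Section \ref{s:lip} contains a regularity result for subharmonic functions, from which Theorems \ref{t:G}, \ref{t:rig} and \ref{t:pot} follow in Section \ref{s:G}. The examples are built in Section \ref{s:ex}. The Appendix relates $\mathcal G$ to harmonic measure.

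\section{Proof of Theorems \ref{t:main} and \ref{t:rad}}\label{s:K}

After a dilation, $|z|=1$ and $|\partial B|=\sigma_n$. Put
\[
q(x):=|x|^2-1,\qquad P(x,\alpha):=\frac{|x|^2-|\alpha|^2}{|x-\alpha|^n},\qquad W(\alpha):=\int P(x,\alpha)\,d\sigma(x).
\]
Then $q\ge0$ on $\partial D$, and
\begin{equation}\label{kW}
\int k_\alpha\,d\sigma=|\partial D|+|\alpha|^{n-2}W(\alpha),\qquad\mathcal R(z)=\int\frac{q(x)}{|x-z|^n}\,d\sigma(x).
\end{equation}
We also use the normalization of the Poisson kernel of a half-space:
\begin{equation}\label{half}
\int_{\R^{n-1}}\frac{2s\,d\eta}{(|\eta|^2+s^2)^{n/2}}=\sigma_n\qquad(s>0).
\end{equation}

\subsection{Proof of Theorem \ref{t:main}}
The idea is to average over many poles near $z$ and to use the antisymmetry of $P$, a standard device in the theory of singular integrals.

Let $m$ be a real number larger than the upper limit of $W(\alpha)$ as $\alpha\to z$, $\alpha\notin\overline D$. If there is no such number, there is nothing to prove. By \eqref{kW} it suffices to show that
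\begin{equation}\label{goal}
m+\sigma_n\ge\mathcal R(z).
\end{equation}
Fix $\delta_0<1/(4M)$ with $W\le m$ in $B(z,4\delta_0)\setminus\overline D$. Below, $y\in\partial D\cap B(z,2\delta_0)$ and $0<\e<\delta_0$. Since $\sigma$ is finite, $\sigma(B(y,r))\le Cr^{n-1}$ for all $r>0$. The constants $C$ do not depend on $y,\e$, nor on the parameters $\delta,\tau$ of Step 3.

\step{1. A uniform bound.}
Define
\[
P_\e(x,y):=\frac{|x|^2-|y|^2}{\max(|x-y|,\e)^n},\qquad W_\e(y):=\int P_\e(x,y)\,d\sigma(x),
\]
and $F_\e(\xi):=W(y+\e\xi)-W_\e(y)$ for $|\xi|<1$.

If $|x-y|\ge2\e$, then $|P(x,y+\e\xi)-P_\e(x,y)|\le C\e|x-y|^{-n}$. The integral of this bound over $\{|x-y|\ge2\e\}$ is at most $C$. If $|x-y|<2\e$, the same difference is at most $C|x-y-\e\xi|^{1-n}+C\e^{1-n}$. Fixing $1<p<n/(n-1)$, Minkowski's inequality gives
\begin{equation}\label{Lp}
\|F_\e\|_{L^p(B(0,1))}\le C .
\end{equation}
Let $E_\e:=\{\xi\in B(0,1):y+\e\xi\notin\overline D\}$. We have $|E_\e|\ge1/M$ and
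\begin{equation}\label{onE}
W_\e(y)\le m-F_\e(\xi)\qquad\text{for }\xi\in E_\e .
\end{equation}
Averaging over $E_\e$ yields $W_\e(y)\le m+C$.

\step{2. A sharp bound almost everywhere.}
We claim that
\begin{equation}\label{ae}
\limsup_{\e\to0}W_\e(y)\le m+\sigma_n|y|\qquad\text{for $\sigma$-a.e. }y .
\end{equation}
Let $\sigma^\e(A):=\e^{1-n}\sigma(y+\e A)$. For $x=y+\e\eta$,
\[
\e^{n-1}P(x,y+\e\xi)=\frac{2y\cdot(\eta-\xi)+\e(|\eta|^2-|\xi|^2)}{|\eta-\xi|^n},\qquad
\e^{n-1}P_\e(x,y)=\frac{2y\cdot\eta+\e|\eta|^2}{\max(|\eta|,1)^n}.
\]
Average the difference over $\xi$ in a ball $B'=B(a,s)\subseteq B(0,1)$. The terms carrying the factor $\e$ give $O(\e(1+|\eta|)^{1-n})$. Their $\sigma^\e$-integral is $O(\e\log\frac1\e)$, because $|\eta|\le C/\e$ on the support of $\sigma^\e$. By Newton's formula for the field of a homogeneous ball,
\begin{equation}\label{mean}
\fint_{B'}F_\e\,d\xi=2y\cdot\int\Big(\frac{\eta-a}{\max(|\eta-a|,s)^n}-\frac{\eta}{\max(|\eta|,1)^n}\Big)d\sigma^\e(\eta)+o(1).
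\end{equation}
The integrand is continuous and $O(|\eta|^{-n})$ at infinity. Moreover, if $|B'\setminus E_\e|\to0$, then \eqref{Lp} and \eqref{onE} give
\begin{equation}\label{use}
W_\e(y)\le m-\fint_{B'}F_\e\,d\xi+o(1).
\end{equation}

The set $D$ has finite perimeter, and by \eqref{dens} its Lebesgue density at $y$ is not $1$. By the theorems of Federer and De Giorgi \cite[\S3.5]{AFP}, $\sigma$-a.e.\ $y$ falls under one of two cases.

{\em Case 1: $D$ has Lebesgue density $0$ at $y$.} Take $B'=B(0,1)$. The integrand in \eqref{mean} vanishes, and \eqref{use} gives \eqref{ae}.

{\em Case 2: $(D-y)/\e$ converges locally in measure to a half-space $\{\xi\cdot\nu<0\}$, $|\nu|=1$, and $\sigma^\e\rightharpoonup H^{n-1}\llcorner\nu^\perp$.} This is the case of the reduced boundary. Note that the rest of $\partial D$ has zero $(n-1)$-density at almost every point of it. Take $B'=B(\nu/2,1/2)$. The growth bound controls the tails in \eqref{mean}, so we may pass to the limit. On $\nu^\perp$ the tangential part of the integrand is odd, and by \eqref{half} the normal part has integral $-\sigma_n\nu/2$. Hence $\fint_{B'}F_\e\to-\sigma_n\,y\cdot\nu$, and \eqref{use} gives \eqref{ae}.

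\step{3. Antisymmetry.}
For $0<\delta<\delta_0$ put
\[
\varphi(y):=\Big(1-\frac{|y-z|}{\delta}\Big)_+,\qquad U:=B(z,2\delta),\qquad\beta(\delta):=\delta^{-n}\int_Uq\,d\sigma\le C .
\]
For $\e<\delta$, since $P_\e(x,y)=-P_\e(y,x)$,
\begin{align*}
\int\varphi W_\e\,d\sigma&=\frac12\int_U\int_U(\varphi(y)-\varphi(x))P_\e(x,y)\,d\sigma(x)\,d\sigma(y)\\
&\quad+\int\varphi(y)\int_{\R^n\setminus U}\frac{q(x)-q(y)}{|x-y|^n}\,d\sigma(x)\,d\sigma(y)=:I+J .
\end{align*}
Let $0<\tau\le1$. The integrand of $I$ is bounded in modulus by $C\delta^{-1}|x-y|^{2-n}$. Where $|x-y|\ge\tau\delta$, it is also bounded by $\delta^{-1}(\tau\delta)^{1-n}(q(x)+q(y))$. Therefore
\[
|I|\le C\big(\tau+\tau^{1-n}\beta(\delta)\big)\delta^{n-1}.
\]
In $J$ we have $\delta\le|x-y|\le|x-z|+\delta$, so that
\[
J\ge\mathcal R_\delta\int\varphi\,d\sigma-C\beta(\delta)\delta^{n-1},\qquad\mathcal R_\delta:=\int_{\R^n\setminus U}\frac{q(x)\,d\sigma(x)}{(|x-z|+\delta)^n}.
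\]
By monotone convergence, $\mathcal R_\delta\to\mathcal R(z)$ as $\delta\to0$.

\step{4. Conclusion.}
Both $D\supseteq B$ and its complement fill a fixed fraction of $B(z,\delta/2)$. By the relative isoperimetric inequality, $\int\varphi\,d\sigma\ge\delta^{n-1}/C$. Steps 1 and 2 and Fatou's lemma give
\[
\limsup_{\e\to0}\int\varphi W_\e\,d\sigma\le\big(m+\sigma_n(1+\delta)\big)\int\varphi\,d\sigma .
\]
Comparing with Step 3,
\[
m+\sigma_n(1+\delta)\ge\mathcal R_\delta-C\big(\tau+\tau^{1-n}\beta(\delta)\big).
\]
The choice $\tau=1$ shows that $\mathcal R(z)<\infty$. Consequently $\beta(\delta)\le2^n\int_Uq(x)|x-z|^{-n}d\sigma\to0$. Letting $\delta\to0$ and then $\tau\to0$ we obtain \eqref{goal}. \qed

\subsection{Proof of Theorem \ref{t:rad}}
Let $\rho:=|x-z|$ and $s:=(t-1)/\sqrt t$. A computation gives
\[
|x-tz|^2=t(\rho^2+s^2)-(t-1)q(x).
\]
We compare $P(x,tz)=(q(x)-(t^2-1))|x-tz|^{-n}$ with
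\[
P^0_t(x):=-\frac{t^2-1}{t^{n/2}(\rho^2+s^2)^{n/2}}=-(1+o(1))\frac{2s}{(\rho^2+s^2)^{n/2}} .
\]
By the layer-cake formula,
\[
\int\frac{2s\,d\sigma}{(\rho^2+s^2)^{n/2}}=\int_0^\infty\Theta(z,sr)\,\frac{2n\,\omega_{n-1}r^n}{(1+r^2)^{n/2+1}}\,dr .
\]
The weight on the right has integral $\sigma_n$, by \eqref{half}, and $\Theta(z,\cdot)$ is bounded. So the limit values of $-\int P_t^0\,d\sigma$ lie in $[\sigma_n\Theta_*(z),\sigma_n\Theta^*(z)]$.

Since $z$ is exposed, $|x-tz|\ge(\rho+t-1)/C$ for $x\in\partial D$ and $t$ near $1$. The mean value theorem gives
\[
0\le|x-tz|^{-n}-\big(t(\rho^2+s^2)\big)^{-n/2}\le\frac n2\,\frac{(t-1)q(x)}{|x-tz|^{n+2}} .
\]
Hence $|P(x,tz)-P^0_t(x)|\le Cq(x)\rho^{-n}$. For $x\neq z$ this difference tends to $q(x)\rho^{-n}$. If $\mathcal R(z)<\infty$, dominated convergence and \eqref{kW} finish the proof. If $\mathcal R(z)=\infty$, we use $P(x,tz)\ge q(x)|x-tz|^{-n}+CP_t^0(x)$, and Fatou's lemma gives $W(tz)\to+\infty$. \qed

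\section{Finite density implies Lipschitz continuity}\label{s:lip}

For a subharmonic function $u\ge0$ we write
\[
\ell_u(p):=\limsup_{x\to p}\frac{u(x)}{|x-p|},\qquad S_u(p,r):=\frac1{\omega_{n-1}r^n}\int_{\partial B(p,r)}u\,dH^{n-1}.
\]
The normalization gives $S_u(0,r)=1$ for $u(x)=(x_1)_+$.

\begin{proposition}\label{p:lip}
Let $c>0$, and let $v\ge0$ be subharmonic in an open set $V$, with $\Delta v\le c\,\sigma$. Let $Z$ be the closure of $\{v=0\}$ in $V$, and assume that $v$ is harmonic in $V\setminus Z$. If $\theta<\infty$ at every point of $V$, then $v$ is locally Lipschitz and $\ell_v\le c$ on $Z$.
\end{proposition}

We use two classical facts. If $u(p)=0$, Jensen's formula reads
\begin{equation}\label{jensen}
S_u(p,r)=\frac1r\int_0^r\frac{\Delta u(B(p,s))}{\omega_{n-1}s^{n-1}}\,ds .
\end{equation}
If $u$ is harmonic in $B(y,d)$, Harnack's inequality gives $|\nabla u(y)|\le nu(y)/d$ and $u(x)\ge2^{1-n}u(y)(d-|x-y|)/d$ in that ball. Therefore
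\begin{equation}\label{hopf}
\min\Big\{\ell_u(p),\ \liminf_{r\to0}S_u(p,r)\Big\}\ge2^{1-n}\frac{u(y)}d\qquad\text{for }p\in\partial B(y,d).
\end{equation}
Since $\Theta^*\le1$ a.e., \eqref{jensen} shows that the function $v$ of the proposition satisfies
\begin{equation}\label{aev}
\limsup_{r\to0}S_v(p,r)\le c\qquad\text{at $H^{n-1}$-a.e. zero $p$ of $v$.}
\end{equation}

\subsection{The Lipschitz case}
The first lemma is a local form of the gradient bound underlying \cite{LV2} and \cite{PT}.

\begin{lemma}\label{l:1}
Let $u\ge0$ be locally Lipschitz in an open set $O$ and harmonic in $\{u>0\}$. Put $\Lambda:=O\cap\partial\{u>0\}$, and let $a\ge0$. If $\limsup_{r\to0}S_u(p,r)\le a$ for $H^{n-1}$-a.e.\ $p\in\Lambda$, then $\ell_u\le a$ everywhere on $\Lambda$.
\end{lemma}

\begin{proof}
The function $u$ is subharmonic. Fix a ball $O'\Subset O$, and let $K$ be a Lipschitz constant of $u$ near $\overline{O'}$. Let $\lambda\in[0,K]$ be the $H^{n-1}$-essential supremum of $\ell_u$ on $\Lambda\cap O'$. Let $\mu^y$ be the harmonic measure of $\Omega:=O'\cap\{u>0\}$ with pole $y$.

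Away from $y$, the Green function of $\Omega$ is at most $C_yu$, by the maximum principle. Applying \eqref{jensen} to it, we see that $\mu^y$ has bounded upper $(n-1)$-density on $\Lambda\cap O'$. So $\mu^y$ does not charge $H^{n-1}$-null subsets of $\Lambda\cap O'$.

For a unit vector $e$ and small $t>0$, the function $(u(\cdot+te)-u)/t$ is subharmonic in $\Omega$, continuous on $\overline\Omega$ and bounded by $K$. At $p\in\Lambda$ its upper limit as $t\to0$ is at most $\ell_u(p)$. Integrating against $\mu^y$ and using Fatou's lemma,
\[
\partial_eu(y)\le\lambda+K\mu^y(\partial O').
\]
The points of $\Lambda\cap O'$ are regular for $\Omega$, since $u$ is a barrier. Hence
\begin{equation}\label{grad}
\limsup_{\Omega\ni y\to p}|\nabla u(y)|\le\lambda\qquad\text{for every }p\in\Lambda\cap O'.
\end{equation}
Thus $\ell_u\le\lambda$ on $\Lambda\cap O'$, and it remains to prove $\lambda\le a$. We may assume $\lambda>0$.

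By the definition of $\lambda$, the hypothesis and \eqref{grad}, there are $p_k\in\Lambda\cap O'$, $r_k>0$ and unit vectors $e_k$ such that
\[
u(p_k+r_ke_k)\ge(\lambda-\tfrac1k)r_k,\qquad S_u(p_k,r_k)\le a+\tfrac1k,
\]
and $u$ is $(\lambda+\frac1k)$-Lipschitz in $B(p_k,2r_k)$. Along a subsequence, $e_k\to e$ and $u(p_k+r_k\,\cdot)/r_k\to w$ uniformly in $B(0,2)$. The limit $w\ge0$ is $\lambda$-Lipschitz and harmonic in $\{w>0\}$. It satisfies $w(0)=0$, $w(e)=\lambda$ and $S_w(0,1)\le a$.

It follows that $w(te)=\lambda t$ for $0\le t\le1$, so $\partial_ew$ attains its maximum $\lambda$ at $e/2$. By the strong maximum principle, $w=\lambda\,x\cdot e$ on the component of $\{w>0\}$ containing $e/2$. This component is then open and closed in the half-ball $B(0,2)\cap\{x\cdot e>0\}$, so it is the whole half-ball. Therefore $\lambda\le S_w(0,1)\le a$.
\end{proof}

\subsection{From a large slope to a larger one}
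Let $v$ be as in Proposition \ref{p:lip}. Put
\[
M(p,r):=\sup_{B(p,r)}v,\qquad A(p,r):=\fint_{B(p,r)}v\,dx,\qquad\lambda(p,r):=\frac{A(p,r)}r .
\]
We call $(q,R)$ {\em admissible} if $v(q)=0$, $\overline{B(q,15R)}\subset V$ and $\lambda(q,R)\ge2^{n+1}c$.

\begin{lemma}\label{l:2}
Let $(q,R)$ be admissible and $b:=4^{-n}\lambda(q,R)$. For every $K>0$ there is $p\in Z\cap B(q,4R)$ such that
\[
\liminf_{r\to0}S_v(p,r)\ge K\qquad\text{and}\qquad M(p,3r)>br\quad\text{for }0<r\le R .
\]
\end{lemma}

\begin{proof}
Call a closed ball $\overline{B(w,r)}$ {\em low} if $|w-q|\le4R$, $0<r\le R$ and $M(w,3r)\le br$. Let $F$ be the union of the low balls. It suffices to find $p\in(Z\setminus F)\cap B(q,4R)$ with $\liminf S_v(p,r)\ge K$. A point of this set where $v>0$ has $S_v(p,r)\to\infty$. So we may assume that
\begin{equation}\label{zero}
v=0\quad\text{on }(Z\setminus F)\cap B(q,4R).
\end{equation}
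The set $\Omega:=V\setminus(Z\cup F)$ is open. Indeed, a limit of low balls is low if its radius is positive. If the radii tend to $0$, the limit point is in $Z$, because $v$ is continuous and positive in $V\setminus Z$.

Consider the subharmonic functions $\phi$ in $V$ with $0\le\phi\le v$ and $\phi=0$ on $F$. Let $u$ be the upper semicontinuous regularization of their supremum. Then $u$ is subharmonic in $V$, and harmonic in $\Omega$ by Perron's argument. Since $(v-bR)_+$ is a competitor,
\[
(v-bR)_+\le u\le v .
\]
Let $\overline{B(w,r)}$ be low. Compare each competitor with the radial harmonic function equal to $0$ on $\partial B(w,r)$ and to $br$ on $\partial B(w,2r)$. This gives
\[
u(x)\le a\,(|x-w|-r)_+\quad\text{in }B(w,2r),\qquad a:=2^{n-1}b=2^{-n-1}\lambda(q,R)\ge c .
\]
Consequently
\begin{equation}\label{low}
u(p)=0\quad\text{and}\quad\limsup_{r\to0}S_u(p,r)\le a\qquad\text{for every }p\in F .
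\end{equation}

By \eqref{zero} and \eqref{low}, $u$ vanishes on $B(q,4R)\setminus\Omega$. So in $B(q,4R)$ it is continuous, and harmonic where positive. The set $\Lambda:=B(q,4R)\cap\partial\{u>0\}$ misses $\Omega$, by the strong minimum principle. By \eqref{aev}, \eqref{zero} and \eqref{low}, we have $\limsup S_u(p,r)\le a$ for $H^{n-1}$-a.e.\ $p\in\Lambda$.

Let $d(y)$ be the distance from $y$ to $\{u=0\}$. Note that $d(y)\le|y-q|$. Choose $y_0\in B(q,R)$ with $v(y_0)\ge\lambda(q,R)R$. Then $u(y_0)\ge\lambda(q,R)R/2$. A zero $p_0$ of $u$ nearest to $y_0$ lies in $\Lambda\cap B(q,2R)$, and \eqref{hopf} gives
\[
\ell_u(p_0)\ge2^{-n}\lambda(q,R)>a .
\]
By Lemma \ref{l:1}, $u$ is not locally Lipschitz in $B(q,2R)$. As $|\nabla u|\le nu/d$, there is $y\in B(q,2R)$ with $2^{1-n}u(y)/d(y)>\max(K,a)$.

A zero $p$ of $u$ nearest to $y$ lies in $\Lambda$, and $\liminf S_u(p,r)>\max(K,a)$ by \eqref{hopf}. By \eqref{low}, $p\notin F$. Hence $p\in Z\setminus F$. Since $S_v\ge S_u$, the proof is complete.
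\end{proof}

\begin{lemma}\label{l:3}
Let $(q,R)$ be admissible, $b:=4^{-n}\lambda(q,R)$ and $K\ge2^{n+1}c$. There is an admissible pair $(q',R')$ such that:
\begin{itemize}
\item[(i)] $R'\le R/2$, $\ \overline{B(q',5R')}\subset B(q,5R)$ and $\lambda(q',R')\ge K$;
\item[(ii)] $M(q',5R')\le(1-\kappa)M(q,5R)$, where $\kappa:=6^{-n}/4$;
\item[(iii)] $M(q',4r)\ge br$ for $R'\le r\le R$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $\lambda(p,r)=\omega_{n-1}\omega_n^{-1}r^{-n-1}\int_0^rs^nS_v(p,s)\,ds$. So Lemma \ref{l:2}, used with a larger constant, gives a point $p$ as there with $\liminf_{r\to0}\lambda(p,r)>K$. If $v(p)=0$, take $q'=p$ and $R'$ small; (ii) holds by upper semicontinuity.

Suppose $v(p)>0$. Fix $s<R/20$ so small that $v(p)\ge2Ks$ and $v\le(1+\kappa)v(p)$ in $B(p,20s)$. Since $p\in Z$ and $A(p,s)\ge v(p)$, there is a zero $q'$ of $v$ with
\[
|q'-p|<s,\qquad b|q'-p|\le v(p)/2,\qquad A(q',s)>v(p)/2 .
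\]
The function $A(q',\cdot)$ is continuous and tends to $0$ at $0$. Choose $R'<s$ with $A(q',R')=v(p)/2$. Then $(q',R')$ is admissible and (i) holds.

If $w\in B(q',5R')$, then $B(q',R')\subset B(w,6R')\subset B(p,20s)$. Hence
\[
v(w)\le A(w,6R')\le(1-6^{-n})(1+\kappa)v(p)+6^{-n}\frac{v(p)}2\le(1-\kappa)v(p),
\]
which gives (ii). For (iii), if $r\ge|q'-p|$ then $M(q',4r)\ge M(p,3r)>br$. If $R'\le r<|q'-p|$ then $M(q',4r)\ge v(p)/2\ge br$.
\end{proof}

\subsection{Proof of Proposition \ref{p:lip}}
We first show that there is no admissible pair. Otherwise, Lemma \ref{l:3} produces a sequence $(q_k,R_k)$ with $\lambda(q_k,R_k)\to\infty$. The balls $B(q_k,5R_k)$ shrink to a point $x\in V$, and $v(x)=0$ by (ii). By (iii),
\[
M(x,9r)\ge M(q_{k+1},4r)\ge4^{-n}\lambda(q_k,R_k)\,r\qquad\text{for }R_{k+1}\le r\le R_k .
\]
Thus $M(x,r)/r\to\infty$ as $r\to0$. Subharmonicity gives $M(x,r/2)\le2^nA(x,r)\le CrS_v(x,r)$, so $S_v(x,r)\to\infty$. By \eqref{jensen}, $\theta(x)=\infty$, contrary to the hypothesis.

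Now let $y\in V\setminus Z$ be close to a given point of $Z$, and let $d:=\dist(y,Z)$. Take a zero $q$ of $v$ with $|q-y|<2d$. Then $A(q,3d)\ge3^{-n}v(y)$. As $(q,3d)$ is not admissible, $v(y)\le6^{n+1}c\,d$.

Also, $v=0$ on $Z\setminus\partial D$, where $v$ is continuous. So $v\le6^{n+1}c\dist(\cdot,Z)$ almost everywhere near $Z$, and then everywhere by the submean inequality. With the gradient estimate, this shows that $v$ is locally Lipschitz. Lemma \ref{l:1} and \eqref{aev} give $\ell_v\le c$ on $Z$. \qed

\section{Proof of Theorems \ref{t:G}, \ref{t:rig} and \ref{t:pot}}\label{s:G}

Let $\mu$ be the harmonic measure of $D$ with pole $0$, and let
\[
g(x):=\Gamma(x)-\int\Gamma(x-y)\,d\mu(y).
\]
We recall the following facts \cite{AG}. The function $g\ge0$ extends the Green function of $D$. It is subharmonic off $0$, where $\Delta g=\mu$. It vanishes outside $\overline D$ and at the regular boundary points. The irregular points form a polar set, and neither $\mu$ nor $\sigma$ charges polar sets. In particular $g=0$ $\mu$-a.e., so $g$ is harmonic outside $\{0\}\cup\overline{\{g=0\}}$.

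By Lemma \ref{l:app} in the Appendix, if $\gamma=\mathcal G(\partial D)$ is finite then
\begin{equation}\label{mu}
\frac{1-\gamma}{|\partial D|}\,\sigma\le\mu\le c\,\sigma,\qquad c:=\frac{1+\gamma}{|\partial D|}.
\end{equation}
We also use a simple comparison. Let $B'$ be a ball centered at $0$, let $v\ge0$, and let $v-\Gamma$ be harmonic in $B'$. Then $v$ dominates the Green function of $B'$, whose slope on $\partial B'$ is $1/|\partial B'|$. Therefore
\begin{equation}\label{slope}
\min\Big\{\ell_v(z),\ \liminf_{r\to0}S_v(z,r)\Big\}\ge\frac1{|\partial B'|}\qquad\text{for }z\in\partial B'.
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:G}]
(i) An essential touching point $z$ is a limit of regular points, hence of zeros of $g$. Proposition \ref{p:lip}, applied to $g$ near $z$, gives $\ell_g(z)\le c$. By \eqref{slope}, $1/|\partial B|\le c$, which is \eqref{Gin}.

(ii) Here $g(z)=0$. So \eqref{slope}, \eqref{jensen} and \eqref{mu} give $1/|\partial B|\le c\,\theta(z)$.

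(iii) We may assume $\gamma<1$. Let $B'$ be a ball centered at $0$ and smaller than $B^*$. Let $E$ be the set of $\xi\in\partial B'$ such that the ray $\{t\xi:t\ge1\}$ meets $D$. It is nonempty and relatively open. Each of these rays meets $\Sigma:=\partial D\setminus\overline{B'}$. The radial projection onto $\partial B'$ is $1$-Lipschitz outside $B'$, so $\sigma(\Sigma)\ge H^{n-1}(E)>0$.

On the other hand, a Brownian path from $0$ that leaves $D$ through $\Sigma$ first meets $\partial B'$ at a point of $D\cap\partial B'\subseteq E$. Hence $\mu(\Sigma)\le H^{n-1}(E)/|\partial B'|$. With \eqref{mu} we get $(1-\gamma)|\partial B'|\le|\partial D|$. Now let $B'$ increase to $B^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:rig}]
Here $\gamma=0$, so $|\partial B^*|\le|\partial D|$ by Theorem \ref{t:G}(iii).

(i) If $D\ne B$, then $|\partial B|<|\partial B^*|\le|\partial D|$. So \eqref{Gin} fails, and both claims follow from Theorem \ref{t:G}.

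(ii) Suppose $\theta<\infty$ everywhere. Proposition \ref{p:lip} applies to $g$ in $\R^n\setminus\{0\}$. Let $B'$ be the largest ball centered at $0$ on which $g>0$. Then $B'\subseteq B^*$, and $g$ has a zero on $\partial B'$. By the proposition and \eqref{slope}, $|\partial D|\le|\partial B'|$. Thus $B'=B^*$, and $B^*\setminus D\subseteq\{g>0\}\setminus D$ is polar. Conversely, if $B^*\setminus D$ is polar, then $\sigma$ is the surface measure of $\partial B^*$ and $\theta\le1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:pot}]
It is enough to prove $|\partial D|\le|\partial B|$. The isoperimetric inequality then gives $|D\setminus B|=0$, and so $D=B$.

By \cite[Lemma 5.1]{CL}, the hypothesis implies $u(0)=\fint u\,d\sigma$ for every $u$ harmonic near $\overline D$. Hence $\mathcal K(\partial D)=0$, and cases (a) and (b) follow from Theorems \ref{t:main} and \ref{t:rad}.

In case (c) put $v(x):=\Gamma(x)-\fint\Gamma(x-y)\,d\sigma(y)$. This function is subharmonic off $0$, with $\Delta v=\sigma/|\partial D|$, and it vanishes outside $\overline D$. Since $\partial D=\partial\overline D$, we have $\partial D\subseteq\overline{\{v=0\}}$, and $v\ge0$ on $\partial D$ by upper semicontinuity. In a large ball, $v$ is the Green potential of $\delta_0-\sigma/|\partial D|$. So $v\ge0$ everywhere, by the domination principle (P2) of the Appendix. Proposition \ref{p:lip} and \eqref{slope} give $1/|\partial B|\le\ell_v(z)\le1/|\partial D|$.
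\end{proof}

\section{Proof of Theorem \ref{t:ex}}\label{s:ex}

We rotate a planar domain whose conformal map has a singular factor in its derivative. Such factors go back to Duren, Shapiro and Shields \cite{DSS}. Zhang \cite{Z} rotated planar domains of this kind to obtain toroidal counterexamples for the weak Serrin problem. Here the domain meets the axis, and the main task is to keep control at the touching point.

Let $\DD$ be the unit disc, $\TT$ its boundary and $m$ normalized arclength on $\TT$. All holomorphic functions below are real on the real axis. We put
\[
\|f\|_{\mathcal B}:=\sup_{\DD}(1-|w|^2)|f'(w)|,\qquad a_f(w):=\frac{\Im f(w)}{\Im w}=\int_0^1f'\big(\bar w+s(w-\bar w)\big)\,ds,
\]
\[
\|f\|_*:=\|a_f\|_{C^{1/2}(\overline\DD)}+\sup_{\DD}\frac{|f(w)-f(1)|}{|1-w|^2}.
\]

\subsection{The elementary perturbation}
The use of covering maps in the next lemma is known; compare \cite{AAN}.

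\begin{lemma}\label{l:F}
For every $\eta>0$ there is a holomorphic $F$ in $\DD$ such that $F(0)=1$, $\|F\|_{\mathcal B}\le\eta$, and $\Re F$ is the Poisson integral of a positive singular measure.
\end{lemma}

\begin{proof}
Remove from the right half-plane the points $s(j+i(k+\frac12))$, with integers $j\ge1$ and $k$. Let $F$ be the universal covering map of the resulting domain, with $F(0)=1$ and $F'(0)>0$. By uniqueness, $F$ is real on the real axis. Its image contains no disc of radius $s$, so $\|F\|_{\mathcal B}\le Cs$ by Bloch's theorem.

Since $\Re F>0$, finite radial limits exist a.e. By path lifting, they lie on the boundary of the image. By the Riesz uniqueness theorem, each removed point is a radial limit only on a null set. Hence $\Re F=0$ a.e.\ on $\TT$, so its representing measure is singular. Take $s$ small.
\end{proof}

\begin{lemma}\label{l:pert}
Let $f$ be holomorphic in $\DD$, with $f(0)=0$ and $f'$ bounded. Let $p(e^{it})$ be the product of $\sin^2t$ and a nonnegative cosine polynomial. For every $\e>0$ there is a holomorphic $\Phi$, with $\Phi(0)=0$, such that:
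\begin{itemize}
\item[(i)] $\Re\Phi$ is the Poisson integral of $p\,m-\lambda$, for a singular measure $\lambda\ge0$;
\item[(ii)] $\|\Phi\|_{\mathcal B}+\|\tilde f-f\|_*\le\e$, where $\tilde f(w):=\int_0^wf'e^\Phi$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $p(w)=\sum_{|j|\le d}c_jw^j$. With $F$ from Lemma \ref{l:F}, set
\[
\Phi(w):=p(w)\big(1-F(w^{d+1})\big).
\]
This is holomorphic and vanishes at $0$. Let $\nu$ be the singular probability measure with Poisson integral $\Re F(w^{d+1})$. The Fourier coefficients of $m-\nu$ vanish for $|j|\le d$. So multiplication by $p$ does not mix its positive and negative frequencies, and (i) holds with $\lambda=p\nu$. In particular $\Re\Phi\le\max_\TT p$.

Below, $C$ depends on $f$ and $p$ but not on $\eta$, and $l(w):=\log\frac e{1-|w|}$. By the Schwarz-Pick lemma, $\|F(w^{d+1})\|_{\mathcal B}\le\eta$. Also, $w^dp(w)$ is a polynomial divisible by $(1-w^2)^2$. Hence
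\[
\|\Phi\|_{\mathcal B}\le C\eta,\qquad|\Phi(w)|\le C\eta|1-w^2|^2l(w).
\]
As $\Re\Phi\le C$, we have $|e^\Phi-1|\le C|\Phi|$. So $\chi:=\tilde f-f$ satisfies
\begin{equation}\label{chi}
|\chi'(w)|\le C\eta\,|1-w^2|^2\,l(w).
\end{equation}
On the segment $\zeta=1+s(w-1)$, $0<s<1$, we have $1-|\zeta|^2\ge s(1-s)|1-w|^2$. Integrating \eqref{chi} along it gives
\[
|\chi(w)-\chi(1)|\le C\eta|1-w|^3\log\frac4{|1-w|}\le C\eta|1-w|^2 .
\]

On the segment $[\bar w,w]$ the right-hand side of \eqref{chi} is largest at the endpoints. So $|a_\chi(w)|$ obeys the bound \eqref{chi} as well. Put $y:=|\Im w|$, and note that $|1-w^2|\le2(1-|w|)+2y$. If $y\ge(1-|w|)/4$, then
\[
|\nabla a_\chi|\le(|\chi'|+|a_\chi|)/y\le C\eta\,l(w).
\]
If $y<(1-|w|)/4$, Cauchy's estimate on discs of radius $(1-|w|)/2$ gives $|\chi''|\le C\eta\,l(w)$ on $[\bar w,w]$, and again $|\nabla a_\chi|\le C\eta\,l(w)$. Since $l\in L^4(\DD)$, Morrey's inequality yields $\|a_\chi\|_{C^{1/2}}\le C\eta$. Choose $\eta$ small.
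\end{proof}

\subsection{Reduction to an equation on the circle}
Write $x=(x_1,x')\in\R\times\R^{n-1}$ and $w(x):=x_1+i|x'|$. Let $\mathbb B$ be the unit ball of $\R^n$, and set $c:=1/(\vartheta\sigma_n)$.

Suppose that $a_f$ is positive and belongs to $C^{1/2}(\overline\DD)$. Put $A_f(x):=a_f(w(x))^{n-2}$. The Green function of $\operatorname{div}(A_f\nabla\,\cdot)$ in $\mathbb B$ with pole $0$ is $C^{1,1/2}$ near $\partial\mathbb B$. The bounds depend only on $n$, $\min A_f$ and $\|A_f\|_{C^{1/2}}$ \cite[\S8.11]{GT}. So there is a continuous Poisson kernel $\Pi_f$ with
\begin{equation}\label{pois}
U(0)=\int_{\partial\mathbb B}\Pi_f\,U\,dH^{n-1}
\end{equation}
for every solution $U\in C(\overline{\mathbb B})$. By compactness and uniqueness, $\Pi_f$ depends continuously, in the uniform norm, on $a_f\in C^{1/2}$. Being axially symmetric, $\Pi_f$ can be viewed as an even function on $\TT$. We define
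\[
Q_f:=\frac{\Pi_f}{c\,a_f^{n-2}}\quad\text{on }\TT .
\]
For $f(w)=w$ we have $Q_f\equiv\vartheta$.

\begin{lemma}\label{l:red}
Assume in addition that $f(0)=0$, that $f'$ is bounded, that $f$ is injective on $\overline\DD$, and that $|f'|=Q_f$ a.e.\ on $\TT$. Then $D:=\{x:w(x)\in f(\DD)\}$ is bounded by a harmonic pseudosphere, and $|\partial D|=1/c$.
\end{lemma}

\begin{proof}
The map $T(x):=\big(\Re f(w(x)),\,a_f(w(x))\,x'\big)$ is a homeomorphism of $\overline{\mathbb B}$ onto $\overline D$, smooth in $\mathbb B$. On $\partial\mathbb B$ it is locally Lipschitz away from $\pm e_1$, with Jacobian $a_f^{n-2}|f'|=\Pi_f/c$. By the area formula,
\begin{equation}\label{push}
c\,\sigma=T_\#\big(\Pi_f\,H^{n-1}\llcorner\partial\mathbb B\big).
\end{equation}

Let $u\in C(\overline D)$ be harmonic in $D$. Averaging over the orthogonal maps of $x'$ changes neither $u(0)$ nor $\int u\,d\sigma$. So we may assume $u(x)=\tilde u(w(x))$. Then $\operatorname{div}((\Im w)^{n-2}\nabla\tilde u)=0$ for $\Im w>0$. By conformal invariance, $\operatorname{div}((\Im f)^{n-2}\nabla(\tilde u\circ f))=0$ in the upper half-disc.

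This says that $U:=u\circ T$ solves $\operatorname{div}(A_f\nabla U)=0$ off the axis, and by smoothness in all of $\mathbb B$. Now \eqref{pois} and \eqref{push} give $u(0)=c\int u\,d\sigma$. Taking $u=1$ identifies $c$.
\end{proof}

\subsection{The iteration}
Let $\delta>0$ be small and $f_0(w):=w-\delta w^2$, so that $a_{f_0}=1-2\delta\Re w$. Since $\vartheta>1$, we have $Q_{f_0}>|f_0'|$ on $\TT$. We construct $p_k$ and $\Phi_k$ as in Lemma \ref{l:pert}, and maps $f_k$ with $f_k(0)=0$ and $f_k'=f_{k-1}'e^{\Phi_k}$, such that
\begin{equation}\label{small}
\|\Phi_k\|_{\mathcal B}+\|f_k-f_{k-1}\|_*\le2^{-k}\delta^2 .
\end{equation}
We also require that the continuous even function
\[
\psi_k:=\log\frac{Q_{f_k}}{|f_0'|}-(p_1+\dots+p_k)
\]
be positive on $\TT$ and, for $k\ge1$, smaller than $1/k$ where $|\sin t|\ge1/k$.

Suppose $\psi_{k-1}>0$. For small $s>0$, approximate $(1-s)\psi_{k-1}/\max(\sin^2t,k^{-2})$ uniformly by a positive cosine polynomial, and multiply it by $\sin^2t$. This gives $p_k$ such that $\psi_{k-1}-p_k$ is positive on $\TT$ and smaller than $1/k$ where $|\sin t|\ge1/k$. Apply Lemma \ref{l:pert} to $f_{k-1}$ and $p_k$. If its parameter is small enough, \eqref{small} holds, and $Q_{f_k}$ is so close to $Q_{f_{k-1}}$ that $\psi_k$ has the required properties.

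By \eqref{small}, $f_k$ converges to a map $f$ with
\[
\|f-f_0\|_*\le\delta^2,\qquad f'=f_0'\exp\sum_k\Phi_k,
\]
and $Q_{f_k}\to Q_f$ uniformly. The series $\sum p_k$ is bounded, because $\psi_k>0$. It equals $\log(Q_f/|f_0'|)$ on $\TT\setminus\{\pm1\}$.

Since $\Phi_k(0)=0$, the singular measure $\lambda_k$ of Lemma \ref{l:pert} has mass $\int p_k\,dm$. So $\sum\lambda_k$ is a finite singular measure, and $\log|f'/f_0'|$ is the Poisson integral of $(\sum p_k)\,m-\sum\lambda_k$. It follows that $f'$ is bounded and, by Fatou's theorem, that $|f'|=Q_f$ a.e.\ on $\TT$.

Finally, $\|\log f'\|_{\mathcal B}\le2\delta/(1-2\delta)+\delta^2<1/2$. By Becker's criterion \cite{Be}, a bound below $1$ for this norm implies that $f$ extends to a quasiconformal homeomorphism of the plane. Lemma \ref{l:red} now gives the domain $D$ and proves (i).

\subsection{Conclusion}
The number $b:=f(1)-f_0(1)$ is real, and $|b|\le\delta^2$. On $\overline\DD$ we have
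\begin{equation}\label{exp}
|f(w)-f_0(w)-b|\le\delta^2|1-w|^2 .
\end{equation}
On $\TT$, $|f_0(w)|^2-f_0(1)^2=\delta|1-w|^2$ and $\Re(f_0(w)-f_0(1))=O(|1-w|^2)$. Therefore
\[
|f(w)|^2-f(1)^2=\big(\delta+O(\delta^2)\big)|1-w|^2\qquad\text{on }\TT .
\]
So for small $\delta$ the only touching point is $z=f(1)e_1$.

By \eqref{exp},
\begin{equation}\label{lin}
f(w)-f(1)=(1-2\delta)(w-1)+O(|w-1|^2).
\end{equation}
Together with injectivity, this gives $\Re f(w)-f(1)\le C|f(w)-f(1)|^2$ on $\overline\DD$. That is, $(x-z)\cdot e_1\le C|x-z|^2$ on $\overline D$, which is the exterior ball condition. This proves (ii).

From \eqref{push} and \eqref{lin} we obtain
\[
\Theta(z)=\frac{\Pi_f(e_1)}{c\,(1-2\delta)^{n-1}},\qquad\frac{|\partial D|}{|\partial B|}=\frac{\vartheta}{f(1)^{n-1}} .
\]
As $\delta\to0$ we have $\Pi_f\to1/\sigma_n$ and $f(1)\to1$. Both quantities tend to $\vartheta$, which proves (iii).

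The domain $f(\DD)$ is a quasidisc. So each small disc centered on its boundary contains a disc of comparable radius outside $f(\overline\DD)$. By symmetry, if the first center lies in the closed upper half-plane, the second can be chosen there too. Since $x\mapsto w(x)$ is $1$-Lipschitz, these discs give balls of the same radius outside $\overline D$. This proves (iv). \qed

\section{Appendix: the Gauss gap and harmonic measure}

For Dirichlet regular sets, \eqref{mu} follows by duality, as in the Appendix of \cite{CL}. In general we need two classical facts \cite{AG,Do}. Let $G\lambda$ denote the Green potential of a measure $\lambda$ in a fixed ball containing $\overline D$. Let $\lambda\ge0$ be a finite measure on $\partial D$ that does not charge polar sets.
\begin{itemize}
\item[(P1)] (Continuity principle and Lusin's theorem.) The measure $\lambda$ is carried by countably many compact sets $K_j$ such that $G(\lambda\llcorner E)$ is continuous for every Borel set $E\subseteq K_j$.
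\item[(P2)] (Domination principle.) If $\lambda'\ge0$ and $G\lambda\le G\lambda'$ holds $\lambda$-a.e., then it holds everywhere.
\end{itemize}

\begin{lemma}\label{l:app}
If $\gamma=\mathcal G(\partial D)<\infty$, then $\mu=f\sigma/|\partial D|$ for a function $f$ with $|f-1|\le\gamma$.
\end{lemma}

\begin{proof}
By the Hahn-Banach theorem in $L^1(\sigma)$, there is $f$ with $|f-1|\le\gamma$ such that the signed measure $\nu:=f\sigma/|\partial D|$ satisfies
\[
\int u\,d\nu=u(0)=\int u\,d\mu
\]
for all $u\in C(\overline D)$ harmonic in $D$. Apply (P1) to $\lambda:=\sigma+\mu$, and take $u=G(\lambda\llcorner E)$ with $E\subseteq K_j$. By the symmetry of the Green function,
\[
\int_EG\nu^+\,d\lambda=\int_EG(\nu^-+\mu)\,d\lambda<\infty .
\]
So the two potentials agree $\lambda$-a.e. By (P2), used in both directions, they agree everywhere. Hence $\nu=\mu$.
\end{proof}

\end{document}
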